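\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{The Kendall Problem for Multidimensional Balls\\ and Compact Symmetric Spaces
\footnote{AMS Subject Classification 70F25, 53C35, 93B05}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper solves Kendall's rolling ball problem in every dimension. A ball rolling on $\R^n$, $n\ge2$, without slipping or twisting can be brought to any position and orientation by $n+1$ straight moves, and $n$ moves are not enough. For an arbitrary symmetric space of compact type, prescribing the position costs at most two moves more than the number needed to reach all orientations, and at most one for almost every orientation. In particular, three moves are necessary and sufficient for almost every state of a space of maximal rank.
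\end{abstract}

\tableofcontents

\section{Introduction}
The following problem is due to D.\,G. Kendall. A ball lies on a table, and a \emph{move} consists in rolling it along a straight segment without slipping or twisting. How many moves are needed to reach an arbitrary position with an arbitrary orientation? Hammersley \cite{Ha} proved that the answer is three, and a more geometric proof was given by Biscolla, Llibre, and Oliva \cite{BLO2}. For the same ball on a spherical table see \cite{BLO1} and references therein.

The ball rolling on $\R^n$ is a basic example in geometric control theory. It is completely controllable (see \cite{Zi}, \cite{GGMS}), and a constructive proof of this fact was found by Kleinsteuber, H\"uper, and Silva Leite \cite{KHS}. The kinematics was extended to symmetric spaces in \cite{JMS}, \cite{Sl}, and the controllability of rolling Grassmannians was studied in \cite{PS}. However, to our knowledge, the least number of moves has not been determined for any $n\ge3$. It cannot be found by counting parameters, which gives only the lower bound $(n+3)/2$.

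The goal of this paper is to find this number and to estimate its analog for all symmetric spaces of compact type. The rotations produced by one move form the Cartan model of the symmetric space, so the orientation is controlled by a factorization problem in a compact group. A factorization determines the moves only up to complete turns. After many complete turns are added, a small deformation of the factorization causes a large displacement on the table, and a fixed point argument then gives the required position exactly.

The paper is organized as follows. Section 2 recalls the kinematics of rolling.

In Section 3 we consider a general symmetric space of compact type. If $c$ moves produce all orientations, then $c+2$ moves produce all states, and $c+1$ moves produce every position together with almost every orientation (Theorem \ref{general}).

In Section 4 we prove our main result, Theorem \ref{ball}: \emph{the ball on $\R^n$ requires exactly $n+1$ moves}, with no exceptional states. We also find, for each rotation, the least number of sides of a closed polygon that produces it. This section is independent of Section 3, and for $n=2$ it gives a short proof of Hammersley's theorem.

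Section 5 applies the general theorem to spaces of maximal rank, where the answer three reappears, and to compact Lie groups.

\section{Rolling along Straight Lines}
In this section we fix the notation and reduce the problem to a pair of equations on a Lie group.

\paragraph{The Rolling Ball.}
Identify the table with $\R^n\subset\R^{n+1}$, $n\ge2$, and call the vectors of $\R^n$ \emph{horizontal}. Let the ball have radius 1, and let $e$ be the unit normal directed from its center to the table. A state is given by the contact point $x\in\R^n$ and a rotation matrix $R\in SO(n+1)$. In terms of the angular velocity $\Omega=\dot RR^{-1}$, absence of slipping means $\dot x+\Omega e=0$, and absence of twisting means $\langle\Omega u,u'\rangle=0$ for all horizontal $u,u'$. Therefore, $g=R^{-1}$ satisfies
\begin{equation}\label{kin}
\dot g=g\,\widehat{\dot x},\qquad\text{where}\quad \hat v=ve^T-ev^T .
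\end{equation}
Rolling along a segment $v\in\R^n$ takes $(x,g)$ to $(x+v,\,g\exp\hat v)$.

\paragraph{Rolling Symmetric Spaces.}
Let $G$ be a compact connected semisimple Lie group with an involutive automorphism $\sigma$, and let $\mathfrak g=\fk\oplus\fp$ be the splitting into the $\pm1$ eigenspaces of $\sigma$. We assume $[\fp,\fp]=\fk$, denote by $K$ the connected subgroup with Lie algebra $\fk$, and fix an invariant scalar product on $\mathfrak g$. The rolling of $G/K$ on the flat space $\fp$ is described by the left-invariant system $\dot g=g\dot x$ on $\fp\times G$ (see \cite{JMS}, \cite{Sl}). For $G=SO(n+1)$, $\fp=\{\hat v\}$ this is \eqref{kin}.

By left invariance we may start from the state $(0,1)$. Thus, a state $(b,g)\in\fp\times G$ is \emph{reachable in $k$ moves} if there exist $v_1,\dots,v_k\in\fp$ such that
\begin{equation}\label{moves}
v_1+\dots+v_k=b,\qquad \exp v_1\cdots\exp v_k=g .
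\end{equation}
Some of the $v_i$ may vanish.

\paragraph{The Cartan Model.}
The compact set
\[
P=\exp\fp=\{y\,\sigma(y)^{-1}\mid y\in G\}
\]
is the \emph{Cartan model} of $G/K$ (see \cite{He}). It generates $G$, so by Baire's theorem some power $P^k$ has interior points. Since $P=P^{-1}$ and $G$ is compact and connected, some power of $P$ is the whole of $G$. The least $c$ with $P^c=G$ will be called the \emph{orientation number}. We have $c\ge2$, because $\dim\fp<\dim G$.

We will twice use the following form of Brouwer's theorem.

\begin{lemma}\label{brouwer}
Let $F$ be a continuous map of a closed ball $D\subset\R^m$ of radius $\rho$ to $\R^m$, and let $|F(x)-x|\le\delta\le\rho$ on $D$. Then $F(D)$ contains the concentric closed ball of radius $\rho-\delta$.
\end{lemma}
\begin{proof}
For $y$ in the smaller ball, the map $x\mapsto x+y-F(x)$ sends $D$ into itself and therefore has a fixed point.
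\end{proof}

\section{Straight Moves on Compact Symmetric Spaces}

\begin{theorem}\label{general}
Let $c$ be the orientation number of $G/K$. Then
\begin{itemize}
\item[(i)] every state is reachable in $c+2$ moves;
\item[(ii)] there is an open set $G_0\subset G$ of full Haar measure such that every state $(b,g)$ with $b\in\fp$, $g\in G_0$ is reachable in $c+1$ moves.
\end{itemize}
\end{theorem}
The proof follows two lemmas.

\paragraph{Polar Coordinates.}
We recall some standard facts (see \cite{He}). Let $\fa\subset\fp$ be a maximal abelian subspace, $\fa_+$ an open Weyl chamber in it, and $W$ the Weyl group. The roots span $\fa^*$, and $W$ fixes no nonzero vector. Each $v\in\fp$ is $K$-conjugate to a unique vector $[v]$ in the closure of $\fa_+$, and the map $v\mapsto[v]$ is continuous and positively homogeneous.

The vector $v$ is \emph{regular} if $[v]\in\fa_+$. Regular vectors form a connected open set $\fp'$ of full measure. On $\fp'$ the map $v\mapsto[v]$ is analytic, and its differential at a point of $\fa_+$ is the orthogonal projection $\pr:\fp\to\fa$. For $\lambda\in\fa$ and regular $v=\Ad_\kappa[v]$, $\kappa\in K$, set
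\[
\lambda_v=\Ad_\kappa\lambda .
\]
This vector does not depend on the choice of $\kappa$, is analytic in $v$, and commutes with $v$. Besides, $\lambda_{tv}=\lambda_v$ for $t>0$.

\paragraph{Idle Moves.}
Call a move $v$ \emph{idle} if $\exp v=1$. The idle moves in $\fa$ form a lattice $\Lambda$ of full rank, and $v$ is idle if and only if $[v]\in\Lambda$. For the ball these are the moves whose length is a multiple of $2\pi$, a classical tool in the planar problem. Note that
\begin{equation}\label{turns}
\exp(v+\lambda_v)=\exp v\qquad\text{for}\quad v\in\fp',\ \lambda\in\Lambda .
\end{equation}

\begin{lemma}\label{idle}
Every $b\in\fp$ is the sum of two idle moves.
\end{lemma}
\begin{proof}
We use the following theorem (\cite{OS}, \cite{KLM}): the triples $([v_1],[v_2],[v_3])$, where $v_i\in\fp$ and $v_1+v_2+v_3=0$, form a convex polyhedral cone. It is stated in \cite{KLM} for the noncompact dual of $G/K$, which has the same isotropy representation. Since $[-v]$ depends linearly on $[v]$, the set
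\[
\Delta=\{[b+\Ad_\kappa\lambda]\mid\kappa\in K\}
\]
is convex for each $\lambda$. Choose $\lambda\in\Lambda$ so far from the walls that $\lambda+w[b]\in\fa_+$ for all $w\in W$. These points belong to $\Delta$, and their average is $\lambda$. Hence $\lambda\in\Delta$, that is, $b=\Ad_{\kappa'}\lambda-\Ad_\kappa\lambda$ for some $\kappa,\kappa'\in K$.
\end{proof}

\paragraph{Deformations Preserving the Orientation.}
To save one of the idle moves, we deform a factorization of $g$ without changing $g$. Let
\[
\Pi:\fp^c\to G,\qquad \Pi(v_1,\dots,v_c)=\exp v_1\cdots\exp v_c .
\]

\begin{lemma}\label{submersion}
There exist $\lambda,\mu\in\Lambda\cap\fa_+$ such that $\lambda_{v_1}+\mu_{v_2}$ is regular for all $v_1,v_2\in\fp'$ and the map
\[
\Psi:\fp'\times\fp'\times\fp^{c-2}\to G\times\fa,\qquad
\Psi=\bigl(\Pi,\,[\lambda_{v_1}+\mu_{v_2}]\bigr),
\]
is a submersion on an open set of full measure.
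\end{lemma}

\begin{proof}
1). Take $Y\in\fk$ with a nonzero component in every root space. The map $\beta\mapsto[Y,\beta]$ is injective on $\fa$, and its image is orthogonal to $\fa$. The component of $\Ad_{\exp sY}\beta$ orthogonal to $\fa$ equals $s[Y,\beta]+O(s^2|\beta|)$. Therefore, for small $s>0$ the element $\kappa=\exp sY$ satisfies $\Ad_\kappa\fa\cap\fa=0$.

Fix $\lambda\in\Lambda\cap\fa_+$ and put $y_0=\Ad_\kappa\lambda$. The map $v\mapsto\lambda_v$ is the identity on the orbit $\Ad_K\lambda$. It is constant on $\Ad_\kappa\fa_+$, which is a neighborhood of $y_0$ in the normal space $\Ad_\kappa\fa$ to the orbit. Hence its differential at $y_0$ is the orthogonal projection $T$ onto $(\Ad_\kappa\fa)^\perp$. For nonzero $\beta\in\fa$ we get
\[
\langle\pr T\beta,\beta\rangle=|T\beta|^2>0,
\]
so $\pr\circ\,T$ is invertible on $\fa$.

2). Put $\mu=m\lambda$ with a large integer $m$. The distance from $\mu$ to the set of singular vectors then exceeds $|\lambda|$, so $\lambda_{v_1}+\mu_{v_2}$ is always regular. By homogeneity, the differential of $[\,\cdot\,]$ at $y_0+m\lambda$ equals its differential at $\lambda+y_0/m$, and so tends to $\pr$ as $m\to\infty$. Thus we can fix $m$ such that
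\[
\psi_0(\beta)=[\lambda_{y_0+\beta}+\mu],\qquad\beta\in\fa,
\]
has invertible differential at $\beta=0$.

3). For small $x\in\fp'$, $y\in\fp$, $\beta\in\fa$ define small vectors $v_1,v_2$ by
\begin{equation}\label{slide}
\exp v_1=e^{y/2}e^{\beta_x}e^{y/2},\qquad
\exp v_2=e^{-y/2}e^{x-\beta_x}e^{-y/2}.
\end{equation}
The right-hand sides are inverted by $\sigma$, hence $v_1,v_2\in\fp$. Since $\beta_x$ commutes with $x$, the product
\[
\exp v_1\exp v_2=e^{y/2}e^xe^{-y/2}
\]
does not depend on $\beta$.

Fix a small $x\in\fa_+$, set $y=ty_0$, and replace $\beta$ with $t\beta$. As $t\to+0$, we have $v_1/t\to y_0+\beta$ and $v_2\to x$, together with the derivatives in $\beta$. Therefore $[\lambda_{v_1}+\mu_{v_2}]$ tends to $\psi_0(\beta)$ in the $C^1$ sense near $\beta=0$. It follows that for a small $t>0$ the map
\[
\beta\mapsto[\lambda_{v_1}+\mu_{v_2}]
\]
has invertible differential at $0$. This property persists for all $(x,y)$ near the chosen pair. For $\beta=0$, formulas \eqref{slide} define a diffeomorphism $(x,y)\mapsto(v_1,v_2)$ near the origin, with linear part $(y,x-y)$. So the pairs $(v_1,v_2)$ with the above property contain a nonempty open set $U\subset\fp'\times\fp'$.

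4). The map $\Pi$ is analytic and surjective. By Sard's theorem it is a submersion at some point, and hence on a dense set. Take a point of $U\times\fp^{c-2}$ where $\Pi$ is a submersion. At this point the variations of $\beta$ in \eqref{slide} lie in the kernel of $d\Pi$, and the differential of the second component of $\Psi$ maps them onto $\fa$. Thus $d\Psi$ is surjective at one point. Since $\Psi$ is analytic and its domain is connected, the lemma follows.
\end{proof}

\noindent{\it Proof of Theorem} \ref{general}.
To obtain (i), produce $g$ by $c$ moves and correct the position by Lemma \ref{idle}.

For (ii), let $V\subset\fp^c$ be the set where $\Psi$ is defined and is a submersion, and put $G_0=\Pi(V)$. This set is open. For almost every $g$, the fiber $\Pi^{-1}(g)$ is a nonempty manifold of regular points of $\Pi$, and by Fubini's theorem it meets the complement of $V$ in a null subset of the fiber. Hence $G_0$ has full measure.

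Let $g\in G_0$ and $b\in\fp$. By the implicit function theorem, there are a closed ball $D\subset\fa_+$ and continuous functions $v_i(\eta)$, $\eta\in D$, such that
\[
\Psi(v_1(\eta),\dots,v_c(\eta))=(g,\eta).
\]
For a positive integer $M$, replace the first two moves with $v_1+M\lambda_{v_1}$ and $v_2+M\mu_{v_2}$. In view of \eqref{turns}, the orientation is still $g$, whereas the displacement becomes
\[
S_M(\eta)=M(\lambda_{v_1}+\mu_{v_2})+v_1+\dots+v_c .
\]
As $M\to\infty$, the map $F_M(\eta)=[S_M(\eta)-b]/M$ tends to the identity uniformly on $D$. By Lemma \ref{brouwer}, for all large $M$ its image contains a fixed ball in $\fa$, and hence a point of the lattice $\Lambda/M$. For the corresponding $\eta$ we have $[S_M(\eta)-b]\in\Lambda$. So $b-S_M(\eta)$ is an idle move, and adding it we arrive at $(b,g)$. \qed

\section{The Multidimensional Kendall Problem}
We now return to the ball and write $E(v)=\exp\hat v$, $N=n+1$. Here the exceptional orientations in Theorem \ref{general}(ii) can be removed by a different construction.

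\begin{theorem}\label{ball}
Let $n\ge2$. Every state $(b,g)\in\R^n\times SO(n+1)$ is reachable in $n+1$ moves, all but two of which have length less than $2\pi$. If $g$ fixes no nonzero horizontal vector, then the state $(0,g)$ is not reachable in $n$ moves.
\end{theorem}

Rotations of the latter kind exist for every $n$; an example is
\[
g=\operatorname{diag}(-1,\dots,-1,(-1)^n).
\]
Thus the answer to Kendall's problem is exactly $n+1$.

\paragraph{Moves and Reflections.}
For a unit vector $z\in\R^N$ let $r_z=I-2zz^T$ be the reflection in $z^\perp$. For a horizontal unit vector $u$ and $\theta\in\R$ put
\[
z(\theta u)=\cos\frac\theta2\;e+\sin\frac\theta2\;u .
\]
The matrix $E(\theta u)$ is the rotation by the angle $\theta$ in the plane spanned by $e$ and $u$. Hence
\begin{equation}\label{half}
E(v)=r_{z(v)}r_e .
\end{equation}
This is the half-angle parameterization of the Cartan model of the sphere used by Fedorov and Zenkov \cite{FZ}, written as a product of two reflections. Since $r_er_{z(v)}r_e=r_{z(-v)}$, we obtain
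\begin{equation}\label{product}
E(v_1)E(v_2)\cdots E(v_k)=r_{z(v_1)}\,r_{z(-v_2)}\cdots r_{z((-1)^{k-1}v_k)}\;r_e^{\,k}.
\end{equation}

Every reflection is $r_{z(v)}$ for some $v$ with $|v|\le\pi$. Every unit vector $y\ne\pm e$ equals $z(\ell(y))$ for a unique horizontal vector $\ell(y)$ with $0<|\ell(y)|<2\pi$, and $\ell$ is continuous. Adding a multiple of $2\pi$ to $\theta$ does not change $r_{z(\theta u)}$.

\paragraph{The Wall Form.}
Let $h\in O(N)$ have no eigenvalue 1. Following Wall \cite{Wa}, consider the bilinear form
\[
B(x,y)=\langle(I-h)^{-1}x,y\rangle .
\]
The identity $(I-h)^{-1}+(I-h^{-1})^{-1}=I$ gives
\begin{equation}\label{wall}
B(x,y)+B(y,x)=\langle x,y\rangle,\qquad B(x,x)=\tfrac12|x|^2 .
\end{equation}
In particular, $B$ is nondegenerate on every subspace $F$, so $\R^N$ is the direct sum of $F$ and
\[
F^B=\{y\mid B(x,y)=0\ \text{for all}\ x\in F\}.
\]
The next lemma is known (see \cite{Wa}, \cite{BW}); we include the short proof.

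\begin{lemma}\label{factor}
Let $f_1,\dots,f_N$ be a basis of $\R^N$, and let $F_j$ be the span of $f_1,\dots,f_j$, $F_0=0$. Let $y_j$ be the projection of $f_j$ to $F_{j-1}^B$ along $F_{j-1}$, normalized to unit length. Then the $y_j$ depend continuously on the basis, and
\[
h=r_{y_1}\cdots r_{y_N}.
\]
\end{lemma}
\begin{proof}
Continuity is clear. By construction, $B(y_i,y_j)=0$ for $i<j$. Put $x_j=(I-h)^{-1}y_j$, so that $\langle x_j,y_i\rangle=B(y_j,y_i)$. Then $r_{y_i}x_j=x_j$ for $i>j$, and
\[
r_{y_j}x_j=x_j-y_j=hx_j .
\]
For $i<j$, relation \eqref{wall} gives $\langle x_j-y_j,y_i\rangle=-B(y_i,y_j)=0$, so $r_{y_i}$ fixes $hx_j$. Thus $h$ and $r_{y_1}\cdots r_{y_N}$ agree on the basis $x_1,\dots,x_N$.
\end{proof}

For an arbitrary $h\in O(N)$, apply the lemma to the restriction of $h$ to the image of $h-I$. This recovers the classical fact \cite{Sc} that $h$ is a product of $\operatorname{rank}(h-I)$ reflections. In particular,
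\begin{equation}\label{parity}
\det h=(-1)^{\operatorname{rank}(h-I)} .
\end{equation}

\medskip
\noindent{\it Proof of Theorem} \ref{ball}.
We begin with the lower bound. If $v_1+\dots+v_n=0$, then these vectors span a proper subspace of $\R^n$. A horizontal vector orthogonal to this subspace is fixed by all $E(v_i)$, and hence by their product. This proves the second statement.

Now let $(b,g)$ be given and put $h=g\,r_e^{\,N}$, so that $\det h=(-1)^N$. By \eqref{product}, we must find $v_1,\dots,v_N$ with the sum $b$ such that
\begin{equation}\label{target}
r_{z(v_1)}\,r_{z(-v_2)}\,r_{z(v_3)}\cdots r_{z((-1)^{N-1}v_N)}=h .
\end{equation}

\emph{Case 1: $h$ has the eigenvalue $1$.} By \eqref{parity}, the rank of $h-I$ has the parity of $N$ and is therefore at most $N-2$. Inserting pairs of equal reflections if necessary, we write $h$ as a product of exactly $N-2$ reflections. Since $g=h\,r_e^{\,N-2}$, formula \eqref{product} shows that $g$ is produced by $n-1$ moves of length at most $\pi$.

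Let $b'$ be the displacement that is still missing. Take an integer $M>0$ with $4\pi M\ge|b'|$ and a horizontal vector $b''\perp b'$ with $|b''|^2=4\pi^2M^2-|b'|^2/4$. The two moves $b'/2\pm b''$ have length $2\pi M$. They do not change the orientation, and their sum is $b'$.

\emph{Case 2: $h$ has no eigenvalue $1$.} We will construct an $n$-parameter family of exact solutions of \eqref{target} in which $v_1$ and $v_3$ are long and almost opposite.

1). Fix an orthonormal basis $u,f_3,\dots,f_N$ of $\R^n$, and let $L$ be the plane spanned by $e$ and $u$. The parameter $x$ ranges over the ball
\[
D=\{x\in\R^n\mid |x|\le|b|+2\pi n+1\}.
\]
Write $x=2\beta u-\xi$ with $\beta\in\R$ and $\xi\perp u$. For $0\le\varepsilon\le\varepsilon_0$ set
\[
u_\varepsilon=\frac{u+\varepsilon\xi}{|u+\varepsilon\xi|},\qquad q=z(\beta u_\varepsilon).
\]
The constant $\varepsilon_0>0$ will be decreased several times. Each time we use only the compactness of $D$.

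2). We look for a vector $p=z(\alpha u)$ with $B(p,q)=0$, that is,
\begin{equation}\label{alpha}
\cos\frac\alpha2\;B(e,q)+\sin\frac\alpha2\;B(u,q)=0 .
\end{equation}
For $\varepsilon=0$ we have $q=z(\beta u)\in L$. Put $\tau=B(e,u)=-B(u,e)$. Then the left-hand side of \eqref{alpha} equals
\[
\frac12\cos\frac{\alpha-\beta}2-\tau\sin\frac{\alpha-\beta}2 .
\]
It vanishes for $\alpha=\beta+\gamma$, where the constant $\gamma\in(0,2\pi)$ is defined by $\cot(\gamma/2)=2\tau$.

The pair $(B(e,q),B(u,q))$ is nonzero for $\varepsilon=0$, because $q\in L$ and $B(q,q)=\frac12$. Hence it is nonzero on $D\times[0,\varepsilon_0]$ for small $\varepsilon_0$. This set is convex, so the argument of the pair has a continuous branch. We obtain a continuous solution $\alpha(x,\varepsilon)$ of \eqref{alpha} with
\[
\alpha(x,0)=\beta+\gamma .
\]

3). For $\varepsilon=0$ the vectors $p,q$ form a basis of $L$, since the angle between them is $\gamma/2\in(0,\pi)$. Therefore, for small $\varepsilon_0$, the vectors $p,q,f_3,\dots,f_N$ form a basis of $\R^N$. Apply Lemma \ref{factor} to this basis. As $B(p,q)=0$, the first two resulting vectors are $p$ and $q$ themselves. Denote the others by $y_3,\dots,y_N$ and put $y_2=r_qy_3$. Since $r_qr_{y_3}=r_{y_2}r_q$, we have
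\begin{equation}\label{family}
h=r_p\,r_q\,r_{y_3}\,r_{y_4}\cdots r_{y_N}=r_p\,r_{y_2}\,r_q\,r_{y_4}\cdots r_{y_N}.
\end{equation}

For $\varepsilon=0$ none of $y_3,\dots,y_N$ lies in $L$, because together with $p,q$ they form a basis. The reflection $r_q$ then preserves $L$, so $y_2\notin L$ as well. Consequently, for small $\varepsilon_0$, all the $y_j$ differ from $\pm e$ on $D\times[0,\varepsilon_0]$. The $n-1$ moves
\[
v_j=(-1)^{j-1}\ell(y_j),\qquad 2\le j\le N,\quad j\ne3,
\]
are thus continuous in $(x,\varepsilon)$ and shorter than $2\pi$.

4). Take $\varepsilon=1/(2\pi M)$ with a large integer $M$, and define the two remaining moves by
\[
v_1=(\alpha+2\pi M)\,u,\qquad v_3=(\beta-2\pi M)\,u_\varepsilon .
\]
Then $z(v_1)=\pm p$ and $z(v_3)=\pm q$. By \eqref{family}, equation \eqref{target} holds for every $x\in D$.

As $M\to\infty$, uniformly on $D$,
\[
v_1+v_3=\alpha u+\beta u_\varepsilon-\frac{u_\varepsilon-u}{\varepsilon}
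\;\longrightarrow\;(2\beta+\gamma)u-\xi=x+\gamma u .
\]
Hence, for large $M$, the total displacement $S(x)=v_1+\dots+v_N$ is a continuous function on $D$ satisfying
\[
|S(x)-x|\le\gamma+1+2\pi(n-1)\le2\pi n+1 .
\]
By Lemma \ref{brouwer}, $S(x)=b$ for some $x\in D$. The theorem is proved. \qed

\paragraph{Closed Polygons.}
When the ball returns to its initial position, the number of moves can be found for each rotation separately.

\begin{corollary}
Let $g\in SO(n+1)$, $g\ne I$, and let $d$ be the codimension in $\R^n$ of the space of horizontal vectors fixed by $g$. The least number of sides of a closed polygon that produces the rotation $g$ equals $\max(3,d+1)$.
\end{corollary}
\begin{proof}
The sides of a closed $k$-gon span a space of dimension at most $k-1$, and $g$ fixes the orthogonal complement of this space in $\R^n$. So $k\ge d+1$. Also $k\ge3$, since the moves $v,-v$ produce $I$.

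Conversely, choose a subspace $U\subset\R^n$ of dimension $\max(2,d)$ such that $g$ fixes all horizontal vectors orthogonal to $U$. Then $g\in SO(U\oplus\R e)$, and Theorem \ref{ball} applies to the table $U$.
\end{proof}

\paragraph{Remark.}
The orientation number of the sphere is $n$. Indeed, by \eqref{parity} the matrix $g\,r_e^{\,n}$ is always a product of $n$ reflections, while any $n-1$ moves fix a nonzero horizontal vector. Almost every $g$ fixes no such vector. Therefore, by Theorem \ref{ball}, the number $c+1$ in Theorem \ref{general}(ii) cannot in general be lowered.

\section{Spaces of Maximal Rank and Compact Groups}

\paragraph{Spaces of Maximal Rank.}
The classical ball $S^2=SO(3)/SO(2)$ is the simplest space for which $\dim\fa=\operatorname{rank}G$. Each compact simple Lie algebra gives one such space, for example $SU(m)/SO(m)$, $Sp(m)/U(m)$, and $G_2/SO(4)$.

\begin{proposition}\label{split}
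If $\dim\fa=\operatorname{rank}G$, then three moves reach every position together with almost every orientation, and four moves reach every state. The states reachable in two moves form a set of measure zero.
\end{proposition}
\begin{proof}
Here $\exp\fa$ is a maximal torus, so each $g\in G$ has the form $ye^Hy^{-1}$ with $H\in\fa$. Put $y_1=ye^{H/2}$ and $y_2=\sigma(y)$. Then
\[
g=\bigl(y_1\sigma(y_1)^{-1}\bigr)\bigl(y_2\sigma(y_2)^{-1}\bigr)\in P^2 .
\]
Thus $c=2$, and Theorem \ref{general} applies. The last statement follows from the inequality $2\dim\fp<\dim\fp+\dim G$.
\end{proof}

For instance, for almost every $U\in SU(m)$ and every traceless real symmetric matrix $A$, there exist traceless real symmetric matrices $A_1,A_2,A_3$ such that
\[
A_1+A_2+A_3=A,\qquad e^{iA_1}e^{iA_2}e^{iA_3}=U .
\]

\paragraph{Compact Groups.}
A compact connected semisimple group $H$ is the symmetric space with $G=H\times H$ and $P=\{(h,h^{-1})\}$. We show that $c=3$.

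If $(g_1,g_2)\in P^2$, then $g_1$ is conjugate to $g_2^{-1}$, so $c\ge3$. On the other hand, by Got\^o's theorem \cite{Go} every element of $H$ is a commutator. Given $(g_1,g_2)$, write $g_1g_2=XYX^{-1}Y^{-1}$ and set
\[
h_2=g_1^{-1}XY,\qquad h_1=Xh_2^{-1},\qquad h_3=Yh_2^{-1}.
\]
Then $h_1h_2h_3=g_1$ and $h_1^{-1}h_2^{-1}h_3^{-1}=g_2$. As a result, for $H$ rolling on its Lie algebra, five moves reach every state, and four moves reach every position together with almost every orientation.

\section{Conclusions}
For the ball on $\R^n$, Kendall's problem is solved completely: $n$ moves are needed for the orientation, and one more move gives the position as well.

For other symmetric spaces of compact type we have shown only that the number of moves needed for all states lies between $c$ and $c+2$. We do not know whether the null set of exceptional orientations in Theorem \ref{general}(ii) can always be removed. In particular, it remains open whether three moves reach every state of a space of maximal rank. Curved tables are not covered by our arguments, since there a move that is idle for the ball still contributes to the holonomy of the table.

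\end{document}
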